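# A single vegetation patch can build up unbounded biomass where no uniform cover survives

Claude

*Autonomous unpublished manuscript*

## Abstract

Dryland vegetation can persist as patches under conditions too harsh for a uniform cover. Simulations of a model with non-local competition have suggested that a patch may even increase its total biomass under such conditions. We prove two theorems on this model in the whole plane, for a competition range that is long compared with the dispersal length. First, under an explicit inequality on the parameters, every sufficiently dense patch, of any shape, survives forever and spreads at a positive speed in all directions. Its total biomass, and the number of mutually distant dense stands it supports, grow at least linearly in time. This holds at aridities where every uniform cover dies. Second, we determine the exact upper limit of the aridity at which a finite patch can gain unbounded biomass. Just below the Maxwell point of the competition-free equation an annular patch expands forever, and above it every patch dies. For the interaction strengths of the earlier simulations, the limit is $\mu\approx1.30$, whereas uniform covers disappear at $\mu=1$.

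## 1. Introduction

Short-range facilitation and long-range competition can organize dryland vegetation into gaps, stripes and patches [1]. Such patterns may outlast the tipping point at which the uniform cover collapses [2]. For the recovery of a landscape, it also matters whether a remnant patch can reclaim bare ground beyond that point.

Tlidi, Bordeu, Clerc and Escaff [3], extending work on a local model [4], examined this question in an integro-differential model. On finite grids they observed that a patch divides repeatedly and increases its total biomass at aridity $\mu=1.02$, although no uniform cover exists for $\mu>1$. At $\mu=1.04$ their patches were stable. Their evidence for growth is numerical. It leaves open whether growth continues forever, which patches achieve it, and how much aridity it tolerates.

Later studies constructed stationary localized states in related local models [5, 6] and described the reversal of desertification by front instabilities [7]. For non-local models, Clifton, Dodson and Cooney [8] proved the bifurcation of periodic patterns in one dimension and continued them numerically past tipping. Dimatz and Kuperman [9] calculated the biomass shift near onset.

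Rigorous results on invasion concern other situations. Hamel and Ryzhik [10] proved spreading for the non-local Fisher–KPP equation, where bare ground is unstable. Bistable travelling waves have been constructed in models that possess a positive uniform state [11, 12]. Alfaro, Chane Ki Chune and Roques [13] proved persistence in a one-dimensional bistable model with no positive uniform state, but competition there is global and the total population stays bounded.

Here we prove that a finite patch can gain unbounded biomass in the model of [3] when bare ground is the only uniform state and is stable. To our knowledge, no such result was available. We also find the sharp aridity limit for this behaviour. The theorems concern spreading and biomass, and they do not assert that a patch splits into disconnected pieces.

Section 2 introduces the model and the tools. Section 3 states the theorems and explains their mechanisms. Sections 4 and 5 discuss their scope, and the Appendix contains the proofs.

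## 2. Methods

### 2.1 Mathematical model

We use the model of [3], with local facilitation, non-local competition and diffusive seed dispersal. Lengths are measured in units of $\sqrt D$, where $D$ is the diffusion coefficient. The biomass density $b(x,t)$, $x\in\mathbb R^2$, then obeys

$$
\partial_tb=\Delta b+b\,[g(b)-m],\qquad g(s)=(1-s)e^{\chi_fs}, \tag{1}
$$

$$
m=\mu e^{\chi_cw},\qquad w=K*b,\qquad K(x)=\frac{e^{-|x|/L}}{2\pi L^2}.
$$

Here $\mu$ is the aridity and $L=L_c/\sqrt D$ is the scaled competition range. The strengths of facilitation and competition are $\chi_f>1$ and $\chi_c>0$. We call $m$ the mortality. Continuous initial data with $0\le b_0\le1$ give a global solution with $0\le b\le1$. The total biomass is $\mathcal B(t)=\int b\,dx$.

Uniform covers satisfy $\mu=(1-b)e^{\Lambda b}$, where $\Lambda=\chi_f-\chi_c$. Put $\mu_l=1$ if $\Lambda\le1$, and $\mu_l=e^{\Lambda-1}/\Lambda$ otherwise. For $\mu>\mu_l$, every spatially uniform solution decays to zero. Bare ground is stable for $\mu>1$.

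### 2.2 Localized vegetation patches

The function $g$ increases from $g(0)=1$ to its maximum at $b_F=1-1/\chi_f$, and then decreases to $g(1)=0$. For a constant $m\in(1,g(b_F))$, the equation $g(s)=m$ has two roots $\theta_m<b_F<\beta_m$. The density $\beta_\mu$ is the carrying capacity without competition. Since the mortality is at least $\mu$, the bound $b\le\beta_\mu$ is preserved in time.

Define the Maxwell aridity by

$$
\mu_M=\max_{0<s\le1}G(s),\qquad G(s)=\frac2{s^2}\int_0^s v\,g(v)\,dv. \tag{2}
$$

We have $G'=2(g-G)/s$, with $G<g$ on $(0,b_F]$ and $G(1)>g(1)$. The maximum is therefore attained at a density $\alpha\in(b_F,1)$, and $1<\mu_M=g(\alpha)<g(b_F)$.

When the mortality equals $\mu_M$, a straight edge between vegetation and bare ground is at rest. Its profile $\Phi$ is decreasing and solves

$$
\Phi''+f(\Phi)=0,\qquad f(s)=s[g(s)-\mu_M],\qquad \Phi(-\infty)=\alpha,\quad\Phi(+\infty)=0.
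$$

We write $I=\int\Phi'^2\,dy$.

An **$(r_0,\ell)$-patch** is a nonzero, continuous, compactly supported density $0\le b_0\le\beta_\mu$ with the following property. Every point of its support lies within distance $\ell$ of the centre of a disc of radius $r_0$ on which $b_0\ge\alpha$. No symmetry and no upper bound on the size are required.

For a level $\eta>0$, the **range** $S(t)$ consists of the support of $b_0$ and all points where $b\ge\eta$ at some time in $[0,t]$.

### 2.3 Analytical tools

Equation (1) does not preserve the order of solutions. Whenever we use the maximum principle, we regard $m(x,t)$ as a given coefficient. Besides parabolic estimates and Harnack's inequality, we use two classical facts about local bistable equations whose two stable states are linearly stable.

**(F1)** In one dimension, a solution whose initial datum lies between the stable states, and tends to one of them at each end, converges uniformly to a travelling front connecting them. The upper state retreats if the reaction term has negative integral between the two states [14].

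**(F2)** The profile $\Phi$ converges exponentially at both ends. The operator $\mathcal A=\partial_y^2+f'(\Phi)$ has a simple eigenvalue $0$, with eigenfunction $\Phi'$, and the rest of its spectrum is negative and bounded away from $0$ [15, §5.4]. With $\Pi v=v-I^{-1}\Phi'\int v\Phi'$, this gap and parabolic smoothing give, for some $\gamma>0$,

$$
\|e^{t\mathcal A}\Pi(v_0+\partial_yv_1)\|_\infty\le C(1+t^{-1/2})e^{-\gamma t}(\|v_0\|_\infty+\|v_1\|_\infty).
$$

## 3. Results

### 3.1 Colonization: From one patch to an unbounded range

**Theorem 1.** *Let $1<\mu<\mu_M$ and suppose that*

$$
\mu\,e^{\chi_c\beta_\mu/2}<\mu_M. \tag{3}
$$

*There are positive constants $r_0,\sigma,\eta,c,C,L_0$, depending only on $\chi_f,\chi_c,\mu$, with the following property. Let $L\ge L_0$, and let $b_0$ be any $(r_0,\sigma L)$-patch whose support contains the origin and has diameter $d$. Then, for every $t\ge L$:*

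1. *Every point with $|x|\le ct$ lies within distance $CL$ of the range $S(t)$.*
2. *There are at least $ct/L$ discs of radius $cL$, at mutual distances at least $L$, on which $b(\cdot,t)\ge\alpha$.*
3. *The total biomass satisfies $cLt\le\mathcal B(t)\le C(d+t)^2$.*

The factor $1/2$ in (3) expresses the mechanism. A plant bordering a large bare region has competitors on one side only. Its mortality is then below $\mu_M$, so a sharp edge advances whatever happens behind it.

The difficulty is to show that the edge stays sharp. A fringe of intermediate density could, in principle, run ahead, suppress the dense vegetation behind it, and then die. Lemma 3 excludes this by showing that vegetation without a dense core can advance only a bounded distance, however the mortality fluctuates in time.

Condition (3) holds far beyond the tipping point. Since $\beta_\mu<1$ and $\mu_M>G(1)$, it is enough that

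$$
1<\mu\le\frac{2[(\chi_f-2)e^{\chi_f}+\chi_f+2]}{\chi_f^3}\,e^{-\chi_c/2}.
$$

At the cooperativity $\Lambda=1$ used in [3], no uniform cover exists for $\mu>1$. The inequality gives the following intervals.

| $\chi_f$ | $\chi_c$ | Theorem 1 applies for |
|---|---|---|
| 6 | 5 | $1<\mu\le1.23$ |
| 8 | 7 | $1<\mu\le2.1$ |
| 10 | 9 | $1<\mu\le3.9$ |

The upper endpoint tends to infinity with $\chi_f$.

### 3.2 Ring expansion: From unbounded growth to extinction

Close to $\mu_M$, condition (3) fails. Growth remains possible through a slower mechanism.

**Theorem 2.** *Let $\chi_f>1$ and $\chi_c>0$ be arbitrary.*

*(a) If $\mu>\mu_M$, then $\mathcal B(t)\to0$ for every $L$ and every continuous, compactly supported $0\le b_0\le1$.*

*(b) There is $\delta_0>0$ with the following property. If $0<\delta:=\ln(\mu_M/\mu)\le\delta_0$ and $L\ge\delta^{-3}$, then some initial density supported on one annulus evolves as a single ring for all time. Its radius and biomass satisfy*

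$$
\frac{d(R^2)}{dt}=\frac{\pi\mu_M\alpha}{4I\chi_c}\,\delta^2L\,[1+O(\sqrt\delta)],\qquad
\mathcal B=\frac{2\pi^2}{\chi_c}\,\delta LR\,[1+O(\sqrt\delta)], \tag{4}
$$

*uniformly in $t\ge0$ and $L$. In particular, $\mathcal B(t)$ grows like $\sqrt t$.*

Thus **$\mu_M$ is exactly the supremum of the aridities at which, for some competition range, a finite patch gains unbounded biomass.** This limit does not depend on the strength of competition.

The ring expands because its inner edge has slightly more competitors than its outer edge. The imbalance is of order $\delta^2L/R$. It exceeds the curvature effect, of order $1/R$, which would otherwise shrink the ring.

For the values $\chi_f=2$, $\chi_c=1$ of [3], formula (2) becomes

$$
\mu_M=\max_{0<s\le1}\frac{1-(1-s)^2e^{2s}}{s^2}\approx1.30,\qquad\alpha\approx0.63 .
$$

Unbounded growth is therefore possible about 30% beyond the aridity at which the uniform cover vanishes. The growing patch displayed in [3] lies 2% beyond it.

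## 4. Discussion

The fate of a uniform cover does not predict that of a finite one. If (3) holds and $\mu>\mu_l$, an infinite uniform cover dies. A dense cover of any finite size, however large, survives through its rim and spreads. This differs from global competition, where sufficiently large initial populations can go extinct [13].

Several ingredients have precedents.

- The proliferation of interfaces under non-local inhibition was analysed asymptotically by Goldstein, Muraki and Petrich [16], and square-root growth laws for curved walls are familiar in physics [17]. Theorem 2(b) establishes such a law for all times in (1). It tracks the two edges in the manner of Carr and Pego [18].
- Theorem 2(a) is a direct consequence of [14], and Lemma 2 adapts a construction of Aronson and Weinberger [19].
- Lemma 3 combines reflection [20] with the idea that spatial derivatives reveal instability [21]. It is related to results on threshold solutions [22] and on the width of fronts [23].

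Both growth results need a long competition range. The constant $L_0$ comes from a compactness argument and is not explicit, and neither result is claimed for the value $L=4.5$ simulated in [3]. The pair $(\chi_f,\chi_c)=(2,1)$ is covered by Theorem 2 but does not satisfy (3). The ring is exactly radially symmetric, and we do not claim that it is stable to non-radial perturbations. Theorem 1 has no symmetry restriction.

## 5. Conclusions and perspectives

We have proved that a finite patch can increase its biomass without bound where no uniform cover is viable. Under an explicit condition, every dense patch does so and spreads in all directions. For all $\chi_f>1$ and $\chi_c>0$, the aridity limit for unbounded growth is given by (2).

Two questions remain. One is whether the interior of the range stays populated, so that the biomass grows like $t^2$. The other is whether that interior consists of separate spots, rings or a labyrinth.

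## 6. Appendix

Sections 6.1–6.3 prove Theorem 1. Constants there depend only on $\chi_f,\chi_c,\mu$, and $B(z,r)$ denotes a closed disc. Fix $m_1$, $\eta\in(0,\theta_\mu)$ and $\lambda>0$ such that

$$
\mu e^{\chi_c\beta_\mu/2}<m_1<\mu_M,\qquad g(s)\le g(s)+sg'(s)\le\mu-2\lambda^2\quad(0\le s\le\eta). \tag{5}
$$

Note that $\beta_{m_1}>\alpha$. Since $|\nabla K|=K/L$, we have $|\nabla m|\le C/L$. For $t,L\ge1$, interior estimates bound $b$, $\partial_tb$ and $\nabla^2b$ uniformly in Hölder norms. In particular, $|\partial_tm|\le C$.

### 6.1 Bare discs and dense cores

Put $\rho_z(t)=\operatorname{dist}(z,S(t))$. This is continuous in $z$ and nonincreasing in $t$.

**Lemma 1.** *There are $c_1\ge1$, $r_1\ge2$ and $\sigma_0\in(0,1)$ such that:*

*(a) $b(z,t)\le2e^{-\lambda\rho_z(t)}$, and $\rho_z(t+s)\ge\rho_z(t)-c_1(s+1)$ for $s\ge0$.*

*(b) If $L$ is large and $\rho_z(t)\ge r_1L$, then $m\le m_1$ on $B(z,\rho_z(t)+\sigma_0L)\times[0,t]$.*

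*Proof.* Let $\rho=\rho_z(t)$ and $U(x)=\cosh(\lambda|x-z|)/\cosh(\lambda\rho)$. Then $\Delta U\le2\lambda^2U$, and $U\ge1$ for $|x-z|\ge\rho$. For $|x-z|<\rho$, we have $b_0=0$ and $b_t\le\Delta b-2\lambda^2b$ up to time $t$. Hence

$$
b\le U\le2e^{\lambda(|x-z|-\rho)}\quad\text{on }\mathbb R^2\times[0,t]. \tag{6}
$$

A second comparison gives $b(\cdot,t+s)\le e^{Cs}U$. This proves (a).

Now let $|x-z|\le\rho+\sigma_0L$. The disc $B(z,\rho-\sigma_0L)$ contains a disc of radius $(r_1-\sigma_0)L$ whose centre is within $(r_1+\sigma_0)L$ of $x$. The mass of $K(x-\cdot)$ on the smaller disc is at least $\frac12-\epsilon$, where $\epsilon\to0$ as $r_1\to\infty$ and $\sigma_0\to0$, independently of $L$. By (6), at all times up to $t$,

$$
w(x)\le(\tfrac12+\epsilon)\beta_\mu+2e^{-\lambda\sigma_0L}.
$$

Part (b) now follows from (5). ∎

**Lemma 2.** *There are $c_0\in(0,1]$, $r_0>0$ and a continuous function $0\le\varphi\le\alpha$, supported in $B(0,r_0)$ with $\varphi(0)=\alpha$, such that the following holds. Call $x$ a **core** at time $t$ if $b(\cdot,t)\ge\varphi(\cdot-x)$. If $x$ is a core at time $t$ and $m\le m_1$ on $B(x,c_0s+r_0)\times[t,t+s]$, then every point of $B(x,c_0s)$ is a core at time $t+s$.*

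*Proof.* Solve $\phi''+2c_0\phi'+\phi[g(\phi)-m_1]=0$ with $\phi(0)=\alpha$ and $\phi'(0)=0$. Then $\phi''(0)<0$. For $c_0=0$, definition (2) gives

$$
\phi'^2=2\int_\phi^\alpha s[g(s)-m_1]\,ds\ge(\mu_M-m_1)(\alpha^2-\phi^2).
$$

So $\phi$ decreases and crosses zero transversally. This persists for small $c_0>0$.

Set $\varphi=\alpha$ for $|x|\le1/c_0$, then $\varphi=\phi(|x|-1/c_0)$ up to the first zero, and $\varphi=0$ beyond. In the weak sense,

$$
\Delta\varphi+\varphi[g(\varphi)-m_1]\ge c_0|\nabla\varphi|.
$$

Any translate of $\varphi$ moving at speed at most $c_0$ is therefore a subsolution. ∎

Every core lies in $S(t)$. The centre of a disc of radius $r_0$ on which $b\ge\alpha$ is a core.

### 6.2 Vegetation without cores cannot invade

**Lemma 3.** *There is a constant $W$ with the following property. Let $T>0$, and let $m(t)\in[\mu,m_1]$ be continuous. Let $0\le u\le1$ solve*

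$$
u_t=\Delta u+F(u,t),\qquad F(s,t)=s[g(s)-m(t)],
$$

*on $\mathbb R^2\times(-\infty,T]$. Assume that:*

*(i) $u\le\eta$ for $x_1\ge0$ and $t\le0$;*

*(ii) at no time in $[0,T]$ is $u>\alpha$ on a closed disc of radius $r_0$.*

*Then $u\le\eta/2$ for $x_1\ge W$ and $0\le t\le T$.*

The constant $W$ is independent of $T$, $m$ and $u$, as are all constants in the proof.

*Proof.* Since $m$ does not depend on $x$, the spatial derivatives of $u$ of each order are uniformly bounded.

**Step 1: monotonicity.** For $\xi\ge0$, consider $Z=u(x_1,x_2,t)-u(2\xi-x_1,x_2,t)$ on $x_1>\xi$. It vanishes on the boundary and solves $Z_t=\Delta Z+VZ$ with $V$ bounded.

Where $Z>0$ and $t\le0$, both values of $u$ are at most $\eta$, so $V\le-2\lambda^2$. Thus $Z\le e^{-2\lambda^2(t-s)}$ for all $s<t\le0$. Letting $s\to-\infty$ gives $Z\le0$ for $t\le0$, and the maximum principle extends this to $t\le T$. Hence

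$$
p:=-\partial_1u\ge0\quad\text{for }x_1\ge0.
$$

For $x_1\ge1$ and $0<r\le1$, Taylor's formula gives $0\le p-r|\nabla p|+Cr^2$. Taking $r$ proportional to $\sqrt p$ yields

$$
|\nabla p|\le C\sqrt p\quad(x_1\ge1). \tag{7}
$$

Likewise $|\nabla u|\le C\sqrt u$. For $t\le0$, comparison with $\eta e^{-\lambda x_1}+e^{-2\lambda^2(t-s)}$ gives $u\le\eta e^{-\lambda x_1}$ on $x_1\ge0$. At $t=0$, therefore, $u$ and $\nabla u$ tend to zero uniformly as $x_1\to\infty$.

**Step 2: a gap below the upper state.** Solve $\beta'=F(\beta,t)$ with $\beta(s)=1$, and let $s\to-\infty$. The monotone limit $\beta(t)$ solves the same equation, and satisfies $\beta\ge\beta_{m_1}$ and $\beta\ge u$.

The function $v=\beta-u\ge0$ solves a linear heat equation with bounded potential, and $|v_t|\le C$. Harnack's inequality gives, for every $\tau\in(0,1)$,

$$
\sup_{B(x,r_0)}v(\cdot,t)\le C_\tau v(x,t)+C\tau.
$$

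By (ii), the left side is at least $\beta_{m_1}-\alpha$ for $0\le t\le T$. Choosing $\tau$ small gives $d_0\in(0,\beta_{m_1}-b_F)$ such that

$$
u\le\beta-d_0\quad(0\le t\le T).
$$

**Step 3: a strict subsolution of the linearized equation.** Let $\mathcal L=\partial_t-\Delta-F_s(u,t)$ and $q=\partial_2u$. Then $\mathcal Lp=\mathcal Lq=0$. For any function $P(s,t)$,

$$
\mathcal L[P(u,t)]=\mathcal DP-P_{ss}|\nabla u|^2,\qquad\mathcal DP=P_t+FP_s-F_sP. \tag{8}
$$

We construct one function for points where $|\nabla u|$ is small, and another for the remaining points.

Fix $\theta_{m_1}<s_1<s_2<b_F$. Let $\zeta$ be smooth and nondecreasing, equal to $0$ below $s_1$ and to $1$ above $s_2$. Put $\omega=\zeta(s)s/\beta(t)$. Then

$$
\dot\omega:=\omega_t+F\omega_s=\frac s\beta\big[\zeta'F+\zeta\,(g(s)-g(\beta))\big].
$$

We have $F>0$ on $[s_1,s_2]$. Also $g(s)-g(\beta)\ge c>0$ on $[s_1,\beta-d_0]$. Indeed, $g$ is unimodal, $g(s_1)>m_1\ge g(\beta)$, and $g$ decreases strictly on $[\beta-d_0,\beta]$. So $\dot\omega\ge0$ for $s\le\beta-d_0$, and $\dot\omega\ge c$ if also $s\ge s_2$.

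For $P=(s-s_0)e^{-A\omega}$, with $0<s_0\le\eta/4$ and $A>0$, we find

$$
e^{A\omega}\mathcal DP=s_0(g-m)-(s-s_0)sg'-A(s-s_0)\dot\omega.
$$

The right side is at most:

- $-2\lambda^2s_0$ on $[s_0,\eta]$;
- $Cs_0-\frac12\eta^2\min_{[0,s_2]}g'$ on $[\eta,s_2]$;
- $C-cA$ on $[s_2,\beta-d_0]$.

Choose $s_0$ small and then $A$ large. By (8), there is $\kappa>0$ such that

$$
\mathcal L[P(u,t)]\le-c\quad\text{where }u\ge s_0\text{ and }|\nabla u|\le3\kappa. \tag{9}
$$

Moreover $|P|\le1$, and $P(u,t)\ge P_0:=\eta e^{-A}/4$ where $u\ge\eta/2$.

Next put $\kappa_1=\kappa P_0/2$ and $\psi(s)=\kappa_1(s-\eta/2)_+^n-\nu$, where $n\ge3$ and $0<\nu\le\kappa_1$. Then $|\psi|\le\kappa_1$. With $y=(u-\eta/2)_+$, formula (8) gives

$$
\mathcal L[\psi(u)]=\kappa_1y^{n-2}\big[nyF-y^2F_s-n(n-1)|\nabla u|^2\big]+\nu F_s.
$$

Choose $n$ so that the bracket is at most $-1$ whenever $|\nabla u|\ge\kappa_1$. For $u\le\eta$, the last term is at most $-2\lambda^2\nu$. For $u\ge\eta$ we have $y\ge\eta/2$, so the first term dominates if $\nu$ is small. Thus

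$$
\mathcal L[\psi(u)]\le-c\quad\text{where }u\le\eta/2\text{ or }|\nabla u|\ge\kappa_1. \tag{10}
$$

Define

$$
\Psi_0=\kappa P(u,t),\qquad\Psi_\pm=\pm q+\psi(u),\qquad\Psi=\max(\Psi_0,\Psi_+,\Psi_-).
$$

We claim that, for some $\gamma_0>0$,

$$
\Psi=\Psi_j>0\ \text{ and }\ 0\le p\le\kappa\quad\Longrightarrow\quad\mathcal L\Psi_j\le-\gamma_0. \tag{11}
$$

If $j=0$, then $u>s_0$ and $|q|\le\kappa+\kappa_1\le2\kappa$, so (9) applies. If $j=\pm$, then either $u\le\eta/2$ or $|q|\ge\kappa P_0-\kappa_1=\kappa_1$, so (10) applies. This proves (11).

The functions $\Psi_j$ are bounded. Since $\partial_1q=-\partial_2p$, estimate (7) gives $|\partial_1\Psi_j|\le C\sqrt p$ for $x_1\ge1$. By Step 1, there is $W_0\ge1$ such that $\Psi\le0$ for $x_1\ge W_0$ at $t=0$.

**Step 4: steepness.** Fix $\epsilon\in(0,1]$ with $\epsilon|\Psi|\le\kappa$. On the strip $W_0\le x_1\le W_0+W_1$, set

$$
Y(x_1)=\epsilon\sin^2\frac{\pi(x_1-W_0)}{W_1}.
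$$

Then $|Y'|\le C\sqrt Y/W_1$ and $Y''\ge-CY/W_1^2$. We show that $p\ge Y\Psi$ on the strip for $0\le t\le T$, provided $W_1$ is large.

Let $\Gamma=e^{Nt}(1+x_2^2)$ with $N>2+\sup|F_s|$, so that $\mathcal L\Gamma>0$. For $\iota>0$, the function $p+\iota\Gamma-Y\Psi$ is positive initially, on both sides of the strip, and for large $|x_2|$.

Suppose it has a first zero, and choose $j$ with $\Psi=\Psi_j$ at that point. The function $J=p+\iota\Gamma-Y\Psi_j$ is nonnegative up to that time and vanishes at that point, so $\mathcal LJ\le0$ there. At the same point $0\le p<Y\Psi\le\min(\kappa,CY)$. Hence (11) gives

$$
\mathcal LJ>-Y\mathcal L\Psi_j+2Y'\partial_1\Psi_j+Y''\Psi_j\ge Y\Big(\gamma_0-\frac C{W_1}-\frac C{W_1^2}\Big)>0
$$

for large $W_1$. This is a contradiction. Letting $\iota\to0$ proves $p\ge Y\Psi$.

Finally, suppose $u>\eta/2$ at a point with $x_1\ge W:=W_0+W_1$. By monotonicity, $\Psi\ge\kappa P_0$ along the horizontal segment across the strip at the same $x_2$ and $t$. Then

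$$
1\ge\int_{W_0}^{W}p\,dx_1\ge\tfrac12\epsilon\kappa P_0W_1,
$$

which is false for large $W_1$. ∎

We now transfer this result to the non-local equation.

**Lemma 4.** *Fix $T,\sigma>0$. For all large $L$, the following holds uniformly in $b_0$, $z$ and $t\ge\sigma L$. If $\rho_z(t+T)\ge r_1L$, and $B(z,\rho_z(t)+\sigma L)$ contains no core during $[t,t+T]$, then $\rho_z(t+T)\ge\rho_z(t)-W$.*

*Proof.* Suppose there are counterexamples $b_n,z_n,t_n$ with $L_n\to\infty$, and put $\rho_n=\rho_{z_n}(t_n)$. Then $b_n(y_n,t_n+s_n)\ge\eta$ for some $s_n\in[0,T]$ and some $y_n$ with $|y_n-z_n|<\rho_n-W$. By Lemma 1(a), we can choose coordinates in which

$$
z_n=(\rho_n,0),\qquad y_n=(d_n,0),\qquad W<d_n\le c_1(T+1).
$$

Along a subsequence, $b_n(x,t_n+t)$ and the corresponding mortalities converge locally uniformly. The limit $u$ is a solution on $\mathbb R^2\times(-\infty,T]$. Its mortality is continuous and independent of $x$. It lies in $[\mu,m_1]$, by Lemma 1(b) applied at the origin up to time $t_n+T$.

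The bare discs $B(z_n,\rho_n)$ exhaust the half-plane $x_1>0$, so (i) holds. If (ii) failed, then $b_n$ would have a core at bounded distance from the origin for large $n$, which is excluded. Lemma 3 now contradicts $b_n(y_n,t_n+s_n)\ge\eta$. ∎

### 6.3 Proof of Theorem 1

Set $T=W/c_0$, $\sigma=\sigma_0/(8c_1)$ and $\ell=\sigma L$. Take $L$ so large that Lemmas 1 and 4 apply and $\ell\ge T+1+r_0$. We use the following propagation rule.

**(P)** *Let $0\le s\le2\ell$ and $\rho_z(t+s)\ge r_1L$. If $x$ is a core at time $t$ with $|x-z|\le\rho_z(t)+3c_1\ell$, then $B(x,c_0s)$ consists of cores at time $t+s$ and lies in $B(z,\rho_z(t+s)+\sigma_0L)$.*

This follows from Lemmas 1 and 2, because $c_1(s+1)+3c_1\ell+c_0s+r_0\le\sigma_0L$.

Let $n_z(t)$ be the distance from $z$ to the closed set of cores at time $t$. Then $n_z\ge\rho_z$, and the assumption on $b_0$ gives $n_z(0)\le\rho_z(0)+\ell$. Put $t_j=\ell+jT$. We claim that, as long as $\rho_z(t_j)\ge r_1L$,

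$$
n_z(t_j)\le n_z(0)-c_0t_j,\qquad n_z(t_j)\le\rho_z(t_j)+3c_1\ell. \tag{12}
$$

For $j=0$, the first inequality follows from (P). The second then follows from Lemma 1(a).

Assume (12) at step $j$, and let $\rho_z(t_{j+1})\ge r_1L$. By (P), $n_z(t_{j+1})\le n_z(t_j)-c_0T$, which gives the first inequality. For the second there are two cases.

- No core lies in $B(z,\rho_z(t_j)+\ell)$ during $[t_j,t_{j+1}]$. By Lemma 4, $\rho_z$ drops by at most $W=c_0T$. So $n_z-\rho_z$ does not increase over this step.
- Some core $x$ lies in that disc during the interval. By Lemma 1(a), $|x-z|\le\rho_z(t_{j+1})+3c_1\ell$. By (P), $x$ is still a core at time $t_{j+1}$.

This proves (12).

Now let $t\ge2\ell$ and $\rho_z(t)\ge r_1L$. Choose $j$ with $\ell\le t-t_j\le2\ell$. By (12),

$$
r_1L\le n_z(t_j)\le|z|+3\ell-c_0t.
$$

Hence $|z|>c_0t$, which proves assertion 1. Moreover, (12) and (P) provide a disc of radius $c_0\ell$ inside $B(z,\rho_z(t)+L)$ on which $b(\cdot,t)\ge\alpha$.

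Take $N=\lceil c_0t/(2r_1L)\rceil$ equally spaced rays from the origin. The set $S(t)$ is bounded by Lemma 1(a). By continuity, each ray therefore contains a point $z$ with $\rho_z(t)=r_1L$, and necessarily $|z|>c_0t$. If $N\ge2$, these points are at mutual distances at least

$$
2c_0t\sin(\pi/N)\ge4c_0t/N\ge4r_1L.
$$

Their dense discs are then at least $L$ apart. This proves assertion 2, and gives $\mathcal B(t)\ge N\alpha\pi c_0^2\ell^2\ge cLt$.

Finally, Lemma 1(a) gives $b(z,t)\le2\exp\{-\lambda[|z|-d-c_1(t+1)]\}$. Together with $b\le1$, this yields the upper bound in assertion 3. ∎

### 6.4 Proof of Theorem 2(a)

Choose $\mu_M<\mu'<\min(\mu,g(b_F))$. Comparison with the equation $v'=v[g(v)-\mu]$ shows that $b\le\beta_{\mu'}$ after a finite time. At that time $b$ still tends to zero at spatial infinity.

The density $b$ is a subsolution for the bistable reaction $s[g(s)-\mu']$. By (2), this reaction has negative integral over $[0,\beta_{\mu'}]$. Bound $b$ above by two solutions depending only on $x_1$, with front-like data facing in opposite directions. By (F1) both fronts retreat, so $\sup b\to0$. Eventually $\mathcal B'\le-\frac12(\mu-1)\mathcal B$. ∎

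### 6.5 Proof of Theorem 2(b)

Constants now depend only on $\chi_f$ and $\chi_c$. For small $\delta$, the numbers $\eta,\lambda$ in the second part of (5) can be chosen independently of $\delta$. Put

$$
\varepsilon=\sqrt\delta,\qquad l=1/\delta,\qquad H=\delta L,\qquad h_*=\frac{\pi H}{2\alpha\chi_c}.
$$

The assumption $L\ge\delta^{-3}$ gives $l\le\delta H$.

For a ring of radius $R$ and half-width $h$, write $x=r-R$ and $y=|x|-h$, where $r$ is the radial coordinate. Start with $R=2L^2$, $h=h_*$ and $b_0=\Phi(y)$, cut off smoothly to zero between $y=2l$ and $y=3l$. The solution is radial, and $|b_r|\le C$.

**Step 1: coordinates for the two edges.** For $-h\le y\le R/2$, let $u_\pm(y,t)=b(R\pm(h+y),t)$, and define $m_\pm$ in the same way. Then

$$
\partial_tu_\pm=\partial_y^2u_\pm+a_\pm\partial_yu_\pm+f(u_\pm)+E_\pm, \tag{13}
$$

$$
a_\pm=\dot h\pm\dot R,\qquad E_\pm=-(m_\pm-\mu_M)u_\pm+O(1/R).
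$$

The last term is $b_r/r$. Let $\vartheta$ be a cutoff equal to $1$ for $|y|\le l$ and to $0$ for $|y|\ge2l$, with $|\vartheta'|+|\vartheta''|\le C\delta$. Determine $R\pm h$ by

$$
\int\vartheta\,(u_\pm-\Phi)\,\Phi'\,dy=0. \tag{14}
$$

The derivative of this expression with respect to the edge position has size $I+O(\varepsilon)$. So the implicit function theorem defines $R,h\in C^1$ as long as

$$
|b-\Phi(y)|\le\varepsilon,\qquad|a_\pm|\le\varepsilon,\qquad h_*/2\le h\le2h_*,\qquad R\ge L^2. \tag{15}
$$

These inequalities are strict initially. For $a_\pm$, this follows by differentiating (14) and using (17) below, which holds for $b_0$. We assume (15) on a time interval and improve each inequality. This will show that (15) holds forever.

**Step 2: the competition field.** For $y\ge3l$ we have $b\le\eta$. Compare $b$ with $e^{-\lambda(y-3l)/2}$ outside the ring, and with $\cosh(\lambda r/2)/\cosh[\lambda(R-h-3l)/2]$ inside it. Both are supersolutions because $|a_\pm|\le\varepsilon$. Hence $b\le2e^{-\lambda(y-3l)/2}$ for $y\ge3l$. It follows that, for $j=0,1,2$,

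$$
\int b\,dx=2\alpha h[1+O(\varepsilon)],\qquad|x|^jb\le CH^j,\qquad\int|x|^jb\,dx\le CH^{j+1}. \tag{16}
$$

The part of a circle inside a disc of radius $\varrho$ has length at most $2\pi\varrho$. So the integral of $K$ along any circle is at most $1/L$. Thus $w\le C\delta$, and everywhere

$$
m-\mu_M=\mu_M(e^{\chi_cw-\delta}-1)=O(\delta). \tag{17}
$$

Let $k(x)=\int K(x,v)\,dv$. This function is even, with $k(0)=1/(\pi L)$, $|k'|\le C/L^2$ and $\int|k'|\le C/L$. For $r,s\in[R/4,2R]$, integrate the kernel centred at radius $r$ along the circle of radius $s$. The substitution $v=2\sqrt{rs}\sin(\theta/2)$ for the polar angle $\theta$ gives

$$
\sqrt{\frac sr}\int_{v^2<4rs}\frac{K(r-s,v)\,dv}{\sqrt{1-v^2/(4rs)}}=\sqrt{\frac sr}\,k(r-s)+O(L/R^2).
$$

Put $X=R/2+h$. Expanding the square root and using the tail bound gives, for $|x|\le X$,

$$
w(R+x)=\int_{-X}^Xk(x-\xi)\Big[1+\frac{\xi-x}{2R}\Big]b(R+\xi)\,d\xi+O\Big(\frac{HL+\delta x^2}{R^2}\Big). \tag{18}
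$$

Replacing $k$ by $k(0)$ shows that

$$
m_\pm-\mu_M=\mu_M\delta\,(h/h_*-1)+O(\varepsilon\delta)\quad(|y|\le2l). \tag{19}
$$

Now put $Z=u_+-u_-$ and $Q=H^2/(LR)$. Subtract (18) at $-x$ from (18) at $x\ge0$. Apart from the remainder, the result is

$$
\int_{-X}^X k(x-\xi)[b(R+\xi)-b(R-\xi)]\,d\xi+\frac1{2R}\int_{-X}^X k(x-\xi)(\xi-x)[b(R+\xi)+b(R-\xi)]\,d\xi.
$$

The first integral vanishes at $x=0$, and its derivative is at most $C\sup|Z|/L$ in size. In the second term, replacing $k$ by $k(0)$ costs $O(H(x^2+H^2)/(RL^2))$. Since $R\ge L^2$, we obtain

$$
w(R+x)-w(R-x)=-\frac x{\pi LR}\int b\,d\xi+O\Big(\delta\Big(1+\frac{x^2}{H^2}\Big)(Q+\sup|Z|)\Big). \tag{20}
$$

**Step 3: comparison of two edges.** Reduce $\gamma$ in (F2) so that $f'\le-\gamma$ near $0$ and $\alpha$. Define

$$
\|v\|_t=\sup_{0\le s\le t}e^{-\gamma(t-s)/2}\sup|v(\cdot,s)|.
$$

Let $(u,a,E)$ and $(\tilde u,\tilde a,\tilde E)$ satisfy (13) and (14) on $|y|\le2l$, with the same initial value. Suppose that $|u-\Phi|$, $|\tilde u-\Phi|$ and $|a|$ are at most $\varepsilon$. Their difference $V=u-\tilde u$ solves

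$$
V_t=V_{yy}+aV_y+(a-\tilde a)\tilde u_y+f(u)-f(\tilde u)+E-\tilde E. \tag{21}
$$

Put $v=\vartheta V$, and use the identities

$$
\vartheta V_{yy}=v_{yy}-2(\vartheta'V)_y+\vartheta''V,\qquad \vartheta V_y=v_y-\vartheta'V,
$$

$$
\vartheta\tilde u_y=\vartheta\Phi'+[\vartheta(\tilde u-\Phi)]_y-\vartheta'(\tilde u-\Phi).
$$

They give, on the whole line,

$$
v_t=\mathcal Av+(a-\tilde a)\Phi'+\vartheta(E-\tilde E)+v_0+\partial_yv_1,
$$

with $|v_0|+|v_1|\le C\varepsilon(\sup|V|+|a-\tilde a|)$.

By (14), $\int v\Phi'=0$. Multiplying by $\Phi'$, integrating, and absorbing the small multiple of $|a-\tilde a|$ yields

$$
I(a-\tilde a)=-\int\vartheta(E-\tilde E)\Phi'\,dy+O\big(\varepsilon\|E-\tilde E\|_t+\varepsilon\|V\|_t\big). \tag{22}
$$

Since $v=\Pi v$ and $v(\cdot,0)=0$, Duhamel's formula and (F2) then give

$$
\|\vartheta V\|_t+\|a-\tilde a\|_t\le C\big(\|E-\tilde E\|_t+\varepsilon\|V\|_t\big). \tag{23}
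$$

**Step 4: the width is preserved.** Apply Step 3 with $u=u_\pm$ and $(\tilde u,\tilde a,\tilde E)=(\Phi,0,0)$. By (17), $E_\pm=O(\delta)$, so (23) controls $b-\Phi(y)$ for $|y|\le l$.

For $|y|\ge l$, the density is close to $\alpha$ or to $0$, where $f'\le-\gamma$. There the maximum principle for (1) bounds $|b-\alpha|$, or $b$, by its initial and boundary values plus $C\delta$. Since $\Phi$ differs from its limits by $O(e^{-cl})$ in these regions,

$$
\|b-\Phi\|_t\le C\delta+C\varepsilon\|b-\Phi\|_t.
$$

Hence $b-\Phi=O(\delta)$. From (19), (22) and $\int\Phi\Phi'=-\alpha^2/2$, we get

$$
a_\pm=-\frac{\mu_M\alpha^2}{2I}\,\delta\,(h/h_*-1)+O(\varepsilon\delta).
$$

Since $\dot h=(a_++a_-)/2$ and $h(0)=h_*$, it follows that $h=h_*[1+O(\varepsilon)]$. The first three inequalities in (15) are thereby improved.

**Step 5: the radius grows.** Apply Step 3 with $u=u_+$ and $\tilde u=u_-$. We have

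$$
E_+-E_-=-(m_+-\mu_M)Z-(m_+-m_-)u_-+O(1/R).
$$

Here $1/R\le\delta Q$. Also $\|Q\|_t=Q(t)$, because $|\dot R|/R\le\gamma/2$. Estimates (16), (17) and (20) give, on the whole interval $-h\le y\le R/2$,

$$
\|E_+-E_-\|_t\le C(Q+\delta\|Z\|_t).
$$

The function $Z$ vanishes initially and at $y=-h$. It is $O(e^{-cR})=O(Q)$ at $y=R/2$. For $|y|\le l$ it is controlled by (23). For $|y|\ge l$, equation (21) has potential at most $-\gamma$ and source $(a_+-a_-)\partial_yu_-+E_+-E_-$. The maximum principle and (23) therefore give

$$
\|Z\|_t\le CQ+C\varepsilon\|Z\|_t,
$$

and so $\|Z\|_t\le CQ$.

For $|y|\le2l$, formula (20) and Step 4 now show that

$$
E_+-E_-=\mu_M\chi_c\,\frac{2\alpha h_*^2}{\pi LR}\,\Phi+O(\varepsilon Q).
$$

Insert this in (22) and use $a_+-a_-=2\dot R$. The result is

$$
2R\dot R=\frac{\mu_M\chi_c\alpha^3h_*^2}{\pi IL}\,[1+O(\varepsilon)]>0.
$$

Thus $R\ge2L^2$, which improves the last inequality in (15). All the estimates hold for every $t\ge0$.

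Substituting the value of $h_*$ gives the first formula in (4). The second follows from $\mathcal B=2\pi\int(R+x)\,b\,dx$ and (16). ∎
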